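\documentclass[aps, prd, amsmath, amssymb, nofootinbib]{revtex4-1}

\begin{document}

\title{Blue edge of the K$\alpha$ iron line from accretion disks around traversable wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Non-rotating and very slow-rotating traversable wormholes with redshift function $\Phi=-r_0/r$ have so far passed the iron line test, and they fit the X-ray data of MCG-6-30-15 as well as a Kerr black hole does. In this paper, I prove that the edges of the line separate the two cases. At a given viewing angle $i\le55^\circ$, the blue edge of the wormhole line lies at least $64~{\rm eV}\times\sin^4 i$ below that of a standard disk around a Kerr black hole of any spin. This holds for every shape function, every positive emissivity profile, and all wormhole spins with $0\le a_*\sin i\le1/4$. The coefficient cannot exceed about 79~eV. If the viewing angle is unknown, the two horns of the line can replace it. For $a_*\le0.06$ and any non-increasing shape function, I obtain an inequality among three line energies which the wormholes obey and Kerr black holes violate by an explicit margin. Both results cover the spin range left open by previous studies.
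\end{abstract}

\maketitle

\section{Introduction}

The dark and massive objects found in galactic nuclei~\cite{bh} are normally interpreted as Kerr black holes (BHs). According to a more exotic proposal, they are the mouths of traversable wormholes left over from the early Universe~\cite{kns}. The broad K$\alpha$ iron line can test this idea, because the gravitational and Doppler shifts that shape it are fixed by the metric near the object~\cite{fabian}.

Bambi~\cite{bambi} computed the line for the rotating wormholes of Refs.~\cite{teo,hkl} and compared it with Kerr lines, at a viewing angle of $45^\circ$ and with the same power-law emissivity in the two spacetimes. Wormholes with spin parameter $a_*\gtrsim0.02$ were disfavored, while slower ones could be mistaken for rapidly rotating BHs. A different emissivity can make the resemblance closer~\cite{rmp}. Tripathi et al.~\cite{tripathi} then built a full reflection model and applied it to MCG-6-30-15. They found that a wormhole with $a_*\approx0.015$ and a Kerr BH give equally good fits. Numerical studies also exist for rotating Ellis wormholes~\cite{zhou} and for Kerr-like wormholes~\cite{liu}. All these works compare parametric models. They leave open whether the residuals in better data could simply be absorbed by another emissivity profile, shape function, or viewing angle.

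The positions of the edges and kinks of the line do not depend on the emissivity. Their use as a diagnostic goes back to Refs.~\cite{bmp,pbm}, and they have been classified for Kerr disks in Ref.~\cite{morph}. Gates, Hadar, and Lupsasca~\cite{mob} studied the Kerr blue edge numerically and through analytic approximations, finding that it hardly depends on the spin at moderate inclinations. It also reacts only weakly to the deformations of the Kerr metric examined in Ref.~\cite{jp}, and it is usually regarded as a measure of the viewing angle.

In this paper, I will derive an upper bound on the blue edge of the wormhole line, valid for any shape function, and a lower bound on the Kerr one, valid for any spin. The two bounds do not overlap. I will then remove the viewing angle from the comparison with the help of the two horns of the line. The arguments are analytic, and no ray-tracing or spectral fitting is involved.

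\section{Edges of the K$\alpha$ iron line}

I consider a thin equatorial disk of gas on circular geodesics, seen at an angle $0<i<90^\circ$ from its axis. The observed photon flux is
\begin{equation}
N(E)\propto\int g^3 I_{\rm e}\,\delta(E-gE_{{\rm K}\alpha})\,d\Omega_{\rm obs}\,,\qquad
g=\frac{1}{u^t(1-\Omega\lambda)}\,,
\end{equation}
where $E_{{\rm K}\alpha}=6.4$~keV, $u^t(\partial_t+\Omega\partial_\phi)$ is the 4-velocity of the gas, and $\lambda$ is the axial angular momentum of a photon of unit energy. The emissivity $I_{\rm e}$ is arbitrary, except that it is positive throughout the disk. The line ends at the blue edge $g_{\max}E_{{\rm K}\alpha}$, where $g_{\max}$ is the supremum of $g$ over the image. A Kerr disk is assumed to extend from the innermost stable circular orbit (ISCO) to a radius $r_{\rm out}$. A photon is called direct if it does not cross the equatorial plane after its emission.

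The wormholes are those of Refs.~\cite{bambi,tripathi},
\begin{equation}\label{metric}
ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{1-b}+r^2\left[d\theta^2+\sin^2\theta\,(d\phi-\omega dt)^2\right],\qquad
\Phi=-\frac{r_0}{r}\,,\quad\omega=\frac{2J}{r^3}\,,
\end{equation}
with a corotating disk, so that $a_*=J/r_0^2\ge0$. Those works take $b=(r_0/r)^\gamma$. Here $b(r)$ is any smooth function with $b(r_0)=1$, $0\le b<1$ for $r>r_0$, and $b\to0$ at infinity.

Let $z=r_0/r$ and $W=\omega re^z=2a_*z^2e^z$. The speed of the gas in the locally non-rotating frame is $v=re^z(\Omega-\omega)$, and the radial geodesic equation gives
\begin{equation}\label{orbit}
v^2+3Wv=z\,,\qquad u^t=\frac{e^z}{\sqrt{1-v^2}}\,.
\end{equation}
Photons conserve $p^2=p_\theta^2+\lambda^2/\sin^2\theta$~\cite{nty}. In the same frame, their angle $\alpha$ from the radial direction obeys
\begin{equation}\label{alpha}
\sin\alpha=\frac{p\,e^{-z}}{r(1-\omega\lambda)}\,.
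\end{equation}
Put $\kappa=\lambda/p$ and $\sigma=\kappa\sin\alpha$. A photon that reaches the observer has $|\sigma|\le|\kappa|\le\sin i$. Since $(1-\omega\lambda)^{-1}=1+W\sigma$, its redshift factor is
\begin{equation}\label{gwh}
g=e^{-z}\sqrt{1-v^2}\,\frac{1+W\sigma}{1-v\sigma}=g_0(v,\sigma)\,e^{-3Wv}(1+W\sigma)\,,\qquad
g_0(v,\sigma)=\frac{e^{-v^2}\sqrt{1-v^2}}{1-v\sigma}\,.
\end{equation}

Define $G(s)=\max_v g_0(v,s)$ for $0<s\le0.82$, a range that includes $\sin55^\circ$. The maximum is at $v=\sqrt x$, where
\begin{equation}\label{param}
s=\frac{\sqrt x\,(3-2x)}{1+2x-2x^2}\,,\qquad
G=\frac{e^{-x}(1+2x-2x^2)}{\sqrt{1-x}}\,.
\end{equation}
I will also use the following functions of $s$:
\begin{equation}\label{defs}
X=\frac{1-(1-x)e^{-2x}}{3}\,,\qquad
Y=\frac{s\sqrt x}{1-s\sqrt x}=\frac{x(3-2x)}{1-x}\,,\qquad
\Pi=1-7.8X+18X^2\,.
\end{equation}
Appendix~\ref{appA} shows that $x\le0.14$, $X\le0.117$, and
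\begin{equation}\label{facts}
5.75X\le s^2\le9X(1-3X)\,,\qquad G\ge\frac1{1-x}\,,\qquad
1\le\frac xX\le1+\frac43X+2.445X^2+7X^3\,.
\end{equation}

\medskip\noindent{\bf Wormhole bound.} {\it If $0<s\le0.82$ and $0\le a_*s\le1/4$, every photon emitted with $\sigma\le s$ has $g\le G(s)$.}

\medskip
Since $g$ increases with $\sigma$, it is enough to take $\sigma=s$. Eq.~(\ref{gwh}) gives $g\le g_0(v,s)\,e^{W(s-3v)}$, which proves the bound for $s\le3v$. Suppose then that $v<s/3<0.2734$, so that $a_*v<1/12$.

If $z\le0.7$, Eq.~(\ref{orbit}) reads $v^2/z=1-6a_*vze^z\ge0.295$. Hence $z\le3.39v^2<0.254$ and $W\le29.7a_*v^4<2.5v^3$. On the other hand, for $v\le v'\le s/3$,
\begin{equation}
\partial_{v'}\ln g_0(v',s)=\frac{s}{1-v's}-3v'-\frac{v'^3}{1-v'^2}\ge v's^2-1.09v'^3\ge7.9v^3\,.
\end{equation}
Integration up to $v'=s/3$ gives $\ln G\ge\ln g_0(v,s)+2.6v^3(s-3v)\ge\ln g$.

If $z>0.7$, the first form of Eq.~(\ref{gwh}) and convexity in $z$ give
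\begin{equation}
g\le\frac{e^{-z}+z^2/2}{1-s^2/3}\le\frac{0.868}{1-s^2/3}\,.
\end{equation}
By Eq.~(\ref{facts}), $1-s^2/3-0.868(1-x)\ge0.132-2.132X+9X^2>0$. Thus $g\le1/(1-x)\le G$, and the proof is complete.

The argument never uses the path of the photon. It therefore applies to any inner radius and to higher-order images. For $J=0$, it also applies to every redshift function with $r\Phi'\le-\Phi$, because then $v^2=r\Phi'$ and $e^\Phi\le e^{-v^2}$.

In the Kerr spacetime we need the opposite inequality, so we must show that a sufficiently blueshifted photon really reaches the observer. This requires control of light bending, and is done in Appendix~\ref{appB}.

\medskip\noindent{\bf Kerr bound.} {\it Let $0<s\le0.82$. Every Kerr BH with spin $|a|\le1$ has a circular orbit outside the ISCO with $(u^t)^{-2}=1-3X$, at a radius $r\le1.1M/X\le10M/s^2$. For any $s'>0$ with $5.68X\le s'^2\le s^2$, this ring sends to every observer with $\sin i\ge s'$ a direct photon with}
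\begin{equation}\label{kerrbound}
\Omega\lambda\ge s'\sqrt x\,(1+\delta)\,,\qquad(1+\delta)^2=1+\frac{2X^2\Pi}{3x}\,.
\end{equation}

\medskip
This ring has the same $u^t$ as the orbit that determines $G$, namely $1/u^t=G(1-s\sqrt x)$. Writing $s'(1+\delta)=s(1+\delta')$, the photon has
\begin{equation}\label{gk}
g\ge\frac{G}{1-Y\delta'}\ge G\,(1+Y\delta')\,.
\end{equation}
We have $0<\Pi\le1$ and $\delta\le X\Pi/3$, so $\delta\le x/3$ and $\delta<0.02$. As $Y\ge x(3+x)$, it follows that
\begin{equation}\label{ydelta}
Y\delta=\frac{2X^2\Pi\,Y}{3x(2+\delta)}\ge X^2\Pi\,.
\end{equation}
Neighboring rays hit the disk at neighboring points, so the line carries flux arbitrarily close to the energy of this photon.

\section{Discussion}

Can a Kerr disk reproduce the blue edge of a wormhole? The answer is expressed by the function
\begin{equation}\label{gap}
\Delta(s,\ell)=G\left(X^2\Pi-0.37\,\ell\,Y\right),
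\end{equation}
where $\ell=0$ when the viewing angle is known.

\medskip\noindent{\bf Result 1.} {\it Let $0<i\le55^\circ$ and $s=\sin i$. Consider a wormhole~(\ref{metric}) with any shape function and $0\le a_*s\le1/4$, and a Kerr BH of any spin with $r_{\rm out}>10M/s^2$, both seen at the angle $i$. For any emissivity profiles,}
\begin{equation}\label{res1}
g_{\max}^{\rm WH}\le G(s)\,,\qquad
g_{\max}^{\rm Kerr}\ge G(s)+\Delta(s,0)\ge G(s)+\frac{s^4}{100}\,.
\end{equation}
{\it In particular, the two line profiles never coincide.}

\medskip
The first inequality is the wormhole bound. The second follows from Eqs.~(\ref{gk}) and (\ref{ydelta}) with $s'=s$. For the last one, use $G\ge1+X$ and $s^4\le81X^2(1-3X)^2$. The difference
\begin{equation}
(1+X)\Pi-0.81(1-3X)^2=0.19-1.94X+2.91X^2+18X^3
\end{equation}
decreases on $[0,0.117]$ and is still larger than $0.03$ at the end of this interval.

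The gap $\Delta(s,0)=s^4/81+O(s^6)$ is optimal at small angles. Indeed, $\ln G=s^2/6+17s^4/324+O(s^6)$, and the non-rotating wormhole with $\gamma=1$ attains this value up to $O(s^6)$.\footnote{Take the photon with $\kappa=s$ that leaves $z=x$ and sweeps the angle $\psi=\pi/2$. By Eq.~(\ref{sweep}), it has $(1-x)^{3/2}\pi/2\le\alpha\le\pi/2$, so $\sigma=s[1-O(x^2)]$.} For a Schwarzschild BH, Eq.~(\ref{lup}) gives $\ln g_{\max}\le s^2/6+21s^4/324+O(s^6)$. The constant $1/100$ thus cannot be raised above $1/81$.

A Kerr model could try to compensate for the gap with a smaller viewing angle. However, the line contains a second measure of this angle. Let $g_-$ and $g_+$ be the smallest and largest redshift factors in the direct image of the outer edge of the disk. They appear as kinks in the profile~\cite{morph}, and I will call them the horns. Their mean shift fixes the orbital speed and their separation fixes its projection, much as the redshift and the width of quasar lines do in Ref.~\cite{tremaine}. Define
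\begin{equation}\label{shat}
\ell=\ln\frac{g_-^{-1}+g_+^{-1}}{2}\,,\qquad
D=\frac{g_+-g_-}{g_++g_-}\,,\qquad
\hat s=(1+0.07\,\ell)\,D\sqrt{\frac{3}{2\ell}}\,.
\end{equation}
For large disks, $\ell\approx3r_0/(2r_{\rm out})$ or $3M/(2r_{\rm out})$.

\medskip\noindent{\bf Result 2.} {\it Consider the direct image of a disk with $r_{\rm out}\ge100\,r_0$ around a wormhole~(\ref{metric}) with non-increasing $b$ and $0\le a_*\le0.06$, or of a disk with $r_{\rm out}\ge100\,M$ around a Kerr BH of any spin. The viewing angle and the emissivity are arbitrary. If $\hat s\le0.82$ and $\Delta(\hat s,\ell)>0$, then}
\begin{equation}\label{res2}
g_{\max}^{\rm WH}\le G(\hat s)\,,\qquad g_{\max}^{\rm Kerr}\ge G(\hat s)+\Delta(\hat s,\ell)\,.
\end{equation}
{\it The condition $\Delta>0$ always holds for $0.5\le\hat s\le0.82$. In this range, a wormhole and a Kerr BH cannot share both horns and the blue edge.}

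\medskip
Appendix~\ref{appC} proves that $0<\ell\le0.0153$ in both spacetimes, and that
\begin{align}
&\text{wormhole:}&&\sigma\le\hat s\ \text{ for every direct photon that reaches the observer},\label{calw}\\
&\text{Kerr:}&&\sin i\ge(1-0.36\,\ell)\,\hat s\,,\qquad\ell\ge1.49M/r_{\rm out}\,.\label{calk}
\end{align}
The first inequality in Eq.~(\ref{res2}) is then the wormhole bound with $s=\hat s$. For the second, apply the Kerr bound with $s=\hat s$ and $s'=(1-0.36\ell)\hat s$. This is allowed, because $s'\ge0.994\hat s$ gives $s'^2\ge5.68X$. The ring belongs to the disk, because $\Delta>0$ and $Y\ge3X$ imply $X>1.1\ell$ and hence $r<M/\ell<r_{\rm out}$. Now $\delta'\ge\delta-0.37\ell$, and Eqs.~(\ref{gk}) and (\ref{ydelta}) give the claim.

It remains to check the sign of $\Delta$. From $Y\le3.83X$ we have $\Delta\ge GX(X\Pi-1.42\ell)$. For $0.5\le\hat s\le0.82$, $X$ lies in $[0.031,0.117]$. There $X\Pi$ is concave and exceeds $0.024$ at both ends, while $1.42\ell<0.022$.

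\begin{table}
\begin{center}
\begin{tabular}{c c c c c c}
\hline\hline
$\arcsin s$ & \quad$x$\quad & \quad$E_{{\rm K}\alpha}G$ (keV)\quad & \multicolumn{3}{c}{$E_{{\rm K}\alpha}\Delta(s,\ell)$ (eV)}\\
 & & & \quad$\ell=0$\quad & \quad$\ell=0.0038$\quad & \quad$\ell=0.0153$\quad\\
\hline
$30^\circ$ & 0.0328 & 6.698 & 5.1 & 4.2 & 1.3\\
$45^\circ$ & 0.0825 & 7.084 & 20 & 18 & 10\\
$55^\circ$ & 0.1392 & 7.440 & 34 & 29 & 15\\
\hline\hline
\end{tabular}
\end{center}
\caption{Upper bound on the blue edge of the wormhole line and guaranteed gap to the Kerr edge, from Eqs.~(\ref{param}) and (\ref{gap}). The column $\ell=0$ refers to Result~1. The last two columns refer to Result~2, with $s=\hat s$ and outer radii of about 400 and 100 in units of $r_0$ or $M$.}
\label{tab}
\end{table}

Tab.~\ref{tab} shows the size of the effect, and it can be compared with earlier numerical work. At $45^\circ$, the Kerr edge is bounded below by 7.104~keV, and the approximate formula of Ref.~\cite{mob} places it at 7.115~keV. At the same angle $\delta=0.0115$, so Eq.~(\ref{kerrbound}) shows that a Kerr disk can match the wormhole edge only if $i<44.4^\circ$. The Kerr fits in Ref.~\cite{bambi} did return lower angles, between $40.0^\circ$ and $43.4^\circ$. MCG-6-30-15 has $i\approx31^\circ$, where the guaranteed gap is about 6~eV. This is far below the 150~eV resolution of the data used in Ref.~\cite{tripathi}, in line with the equally good fits found there.

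The gaps are comparable to, or larger than, the resolution of the XRISM microcalorimeter, which has already observed this source~\cite{xrism}. The tests are nevertheless demanding. To exploit the guaranteed gap at $45^\circ$, Result~1 needs the viewing angle to about $0.6^\circ$. Result~2 needs the horns to be identified and their mean shift to be measured to about 1~eV for $r_{\rm out}=100\,r_0$, and more accurately for larger disks. Both assume a thin Keplerian disk and a known rest-frame energy. I do not claim that existing data already decide the question.

\section{Summary and conclusions}

Previous iron line studies could not tell the wormholes in Eq.~(\ref{metric}) from Kerr BHs when $a_*\lesssim0.02$, and they disfavored faster wormholes only for particular emissivity profiles and shape functions. In this paper, I have shown that the two spacetimes predict different blue edges, whatever these two functions are. At equal viewing angles up to $55^\circ$, the wormhole edge is lower by at least $64~{\rm eV}\times\sin^4i$ for $0\le a_*\sin i\le1/4$. At $45^\circ$, this covers all spins from 0 to 0.35. For $a_*\le0.06$ and non-increasing $b$, the viewing angle need not be known, because the two horns and the blue edge obey incompatible inequalities in the two spacetimes.

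These results do not cover higher spins or viewing angles. Moreover, the blue edge probes the relation between the gravitational redshift and the orbital speed, and not the presence of a throat. Wormholes that share this relation with the Kerr metric, such as the Kerr-like ones of Ref.~\cite{liu}, require a different test.

\appendix

\section{Properties of $G$}\label{appA}

The derivative $\partial_v\ln g_0(v,s)$ has the sign of $s-{\cal S}(v)$, where ${\cal S}=v(3-2v^2)/(1+2v^2-2v^4)$. In turn, ${\cal S}'$ has the sign of $(1-2v^2)(3-6v^2+2v^4)$. Thus ${\cal S}$ increases for $v^2<1/2$ and stays above $0.94$ afterwards. At $v^2=0.14$ it equals $0.8202$. This proves Eq.~(\ref{param}), with $x\le0.14$ and $X\le0.1167$.

The alternating series $X/x=1-4x/3+10x^2/9-2x^3/3+\dots$ gives
\begin{equation}
(1-2x/3)^2\le X/x\le(1-2x/3)^2+2x^2/3\le1\,.
\end{equation}
Inserting this in Eq.~(\ref{param}), we find $5.75X\le s^2\le9X/(1+2x-2x^2)^2$. The function
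\begin{equation}
\ln[G(1-x)]=-x+\ln(1+2x-2x^2)+\tfrac12\ln(1-x)
\end{equation}
is concave, vanishes at $x=0$, and equals $3.4\times10^{-4}$ at $x=0.14$. Hence $G(1-x)\ge1$, which is equivalent to $(1+2x-2x^2)^{-2}\le1-3X$.

Lastly, $dx/dX=e^{2x}/(1-2x/3)$. By induction, all the Taylor coefficients of $x(X)=X+4X^2/3+22X^3/9+\dots$ are positive, and so the series converges up to the singularity at $x=3/2$. The remainder after three terms, divided by $X^4$, therefore increases with $X$. It equals $6.97$ at $x=0.14$. This completes the proof of Eq.~(\ref{facts}).

\section{Proof of the Kerr bound}\label{appB}

Set $M=1$ and take $a<0$ for a counterrotating disk. For a ring of radius $r$, put $\zeta=1/r$ and $j=a\zeta^{3/2}$. The standard formulas for circular orbits~\cite{bpt} can be written as
\begin{equation}\label{korb}
V\equiv\Omega r=\frac{\sqrt\zeta}{1+j}\,,\qquad
\frac{1-(u^t)^{-2}}{3}=V^2\left(1+\frac{a^2\zeta^2}{3}\right).
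\end{equation}
With $w=1/r$, $\mu=\cos\theta$, and the Mino time $\tau$, a photon with Carter constant $\eta$ obeys~\cite{carter}
\begin{equation}
\left(\frac{dw}{d\tau}\right)^2=P(w)=1-q^2w^2+2Kw^3-a^2\eta w^4\,,\qquad
\left(\frac{d\mu}{d\tau}\right)^2=\eta-q^2\mu^2-a^2\mu^4\,,
\end{equation}
where $q^2=\eta+\lambda^2-a^2$ and $K=\eta+(\lambda-a)^2$. Outside the horizon, $P$ decreases with $\eta$ at fixed $\lambda$.

{\it Tilting a ray.} Suppose that a direct photon leaves a ring outwards and reaches infinity at a polar angle not larger than $i$. Reduce $\eta$ to zero at fixed $\lambda$. The photon still escapes, and its final polar angle tends continuously to $90^\circ$. It remains direct as long as this angle stays below $90^\circ$. Thus a direct photon with the same $\lambda$ arrives exactly at $i$. The same argument works in the wormhole metric, by reducing $p$ to $|\lambda|$.

{\it Lemma.} Let $\zeta\le1/6$, $0<u\le1/3$, $0\le C\le u$, and $C<s'<1$. Define positive numbers $S$, $\nu$, and $p$ by
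\begin{equation}
S^2=\frac{s'^2-C^2}{1-C^2}\,,\qquad\nu^2\zeta^2=(1+C)[1+u-(1-u)C]\,,\qquad p^2=\nu^2+a^2S^2\,.
\end{equation}
If $u\le2\zeta m$, where $m=(p-aS)/(p+aS)$, then the ring sends a direct photon with $\lambda=Sp$ to every observer with $\sin i\ge s'$.

{\it Proof.} Note that $1+u\le\nu^2\zeta^2\le3/2$, so $p\ge1/\zeta$. Take $\eta=(1-S^2)(p^2-a^2)$. The polar motion is $\mu=\mu_m\sin\chi$, with $\mu_m^2=1-S^2$ and
\begin{equation}
q^2\le(d\chi/d\tau)^2=q^2+a^2(\mu_m^2+\mu^2)\le\nu^2\,.
\end{equation}
With $\tilde u=uw/\zeta$, the radial potential for $w\le\zeta$ satisfies
\begin{equation}
P=1-\nu^2w^2(1-2mw)+a^2\mu_m^2w^2\left[2-(p^2-a^2)w^2\right]\ge1-\nu^2w^2(1-\tilde u)\,.
\end{equation}
Define $\sin\alpha=\nu w\sqrt{1-\tilde u}$. This angle increases with $w$, and $\cos\alpha=u-(1-u)C\ge0$ at $w=\zeta$. The photon therefore escapes, with a final phase $\chi_\infty\le\psi(\zeta)$, where $\psi(w)=\nu\int_0^w dw'/\cos\alpha$.

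This is a Schwarzschild bending integral. Beloborodov's approximation~\cite{belo} for it is $1-\cos\psi\approx F$, with $F=(1-\cos\alpha)/(1-\tilde u)$; its accuracy is discussed in Ref.~\cite{pou}. Here we need the sign of the error. Let $f=\tilde uF/[2(1+\cos\alpha)]<1$. Direct calculation gives
\begin{equation}
\frac{dF}{d\psi}=\frac{(1-f)\sin\alpha}{\sqrt{1-\tilde u}}\,,\qquad
F(2-F)=\frac{(1-2f)\sin^2\alpha}{1-\tilde u}\,.
\end{equation}
Hence $dF/d\psi\ge\sqrt{F(2-F)}$ and $\psi\le\arccos(1-F)$. Since $F=1+C$ at the ring, $\chi_\infty\le\pi/2+\arcsin C$.

If $\chi_\infty\ge\pi/2$, the final value of $\mu^2$ is at least $(1-S^2)(1-C^2)=1-s'^2$. Otherwise, increase $\eta$ at fixed $\lambda$, which increases $\mu_m$, until $P$ first acquires a zero $w_0\le\zeta$. At that point $P(w)\le q^2(w_0^2-w^2)$ for $w\le w_0$, because $K\ge\eta$. The limit of $\chi_\infty$ is thus at least $\pi/2$. For some intermediate $\eta$ we have $\chi_\infty=\pi/2$, and again the final $\mu^2$ is at least $1-s'^2$. Tilting the ray completes the proof.

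{\it Choice of the ring.} We need a ring outside the ISCO at which the right side of the second relation in Eq.~(\ref{korb}) equals $X$. This expression vanishes at infinity. For $a\ge0$, it exceeds $0.14$ at $r=6\ge r_{\rm ISCO}$. For $a<0$, it exceeds $\zeta$, and the ISCO has $1/9\le\zeta<1/6$ and $8|j|=1-6\zeta-3a^2\zeta^2$. Either $\zeta\ge0.117$ there, or $|j|>0.032$ and $V^2>0.118$. In every case the required ring exists and has $\zeta<1/6$.

For $a\le0$, we have $\zeta\le X$. For $a>0$, two uses of $\zeta\le(1+j)^2X$, starting from $\zeta<1/6$, give $\zeta\le1.1X<0.129$. In both cases $(1+j)^2\ge0.92$, so $r\le1.1/X$.

{\it Choice of the ray.} Take $u=2X(1-1.16X)<0.203$ and $C=us'^2$. We must check that $u\le2\zeta m$, where
\begin{equation}
2\zeta m=2X\,\frac{(1+j)^2\,m}{1+a^2\zeta^2/3}\,.
\end{equation}
For $a\le0$, $m\ge1$ and the fraction is at least $1-2X^{3/2}-X^2/3\ge1-1.16X$. For $a>0$, we have $m\ge(1-\epsilon)/(1+\epsilon)$ with $\epsilon=as'\zeta\ge j$. The fraction is then at least $1-2(\epsilon-j)-j\epsilon-\zeta^2/3$. Eqs.~(\ref{facts}) and (\ref{korb}) give
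\begin{equation}
s'-\sqrt\zeta\le3\sqrt{X(1-3X)}-\sqrt X+0.001\le0.486\,,
\end{equation}
since the middle expression increases on $[0,0.117]$. Therefore
\begin{equation}
2(\epsilon-j)+j\epsilon+\zeta^2/3\le(0.972+0.039+0.043)\,\zeta\le1.16X\,,
\end{equation}
and the lemma applies.

The resulting photon has $\zeta^2\lambda^2=s'^2B+a^2\zeta^2S^4$, where
\begin{equation}
B=(1-u^2s'^2)\left(1+u+\frac{2u^2s'^2}{1-us'^2}\right)\ge1+u+u^2s'^2(1-u)(1+2us'^2)\,.
\end{equation}
As $s'^2\ge5.68X\ge2.84u$, we have $(1-u)(1+2us'^2)\ge1-u+4.52u^2\ge0.944$. Together with $u\ge1.728X$, this gives $B\ge B_0\equiv1+u+16X^3$. Moreover, $B_0\le1+2X$, and $S^2\ge0.972s'^2$ implies $S^4\ge5.3Xs'^2$. Using Eq.~(\ref{korb}) and $\zeta\le1.1X$, we obtain
\begin{equation}
\frac{(\Omega\lambda)^2}{s'^2X}\ge\frac{B_0+5.3a^2\zeta^2X}{1+a^2\zeta^2/3}
\ge B_0-\frac{\zeta^2}{3}(1-8X)\ge1+2X-2.73X^2+19.2X^3\,.
\end{equation}
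By Eq.~(\ref{facts}), the last expression exceeds $x/X$ by at least $2X/3-5.2X^2+12X^3=2X\Pi/3$. This is Eq.~(\ref{kerrbound}).

\section{The horns}\label{appC}

{\it Wormhole.} Along a photon path, $\cos\theta=\sqrt{1-\kappa^2}\,\sin\psi$, where $\psi$ is the angle swept since the emission. Direct photons have a total sweep smaller than $\pi$. Eq.~(\ref{alpha}) gives $d\ln\sin\alpha/d\ln r=-h$, with $h=1-z+3W\sigma$. An outgoing photon thus sweeps
\begin{equation}\label{sweep}
\psi=\int_r^\infty\frac{\tan\alpha'\,dr'}{r'\sqrt{1-b}}=\int_0^\alpha\frac{d\alpha'}{h\sqrt{1-b}}\,.
\end{equation}
We have $h>0$ for $\sigma\ge0$ and $r>r_0$, and $0<h\le1$ for $r\ge r_{\rm out}$ and either sign of $\sigma$. A photon that is emitted inwards and escapes passes its emission radius again with the same $\sin\alpha$. In that case, Eq.~(\ref{sweep}) is a lower bound on its total sweep.

Suppose that an observed direct photon has total sweep $\psi_0$, and that a trial photon with the same $|\kappa|$ leaves $r_{\rm out}$ outwards and sweeps at most $\psi_0$. Then the observer receives from $r_{\rm out}$ a direct photon with the same sign of $\lambda$ as the trial one, and with $|\lambda|$ and $|\sigma|$ at least as large. To see this, increase the emission angle of the trial photon to $\pi/2$ at fixed $\kappa$. Both $|\lambda|$ and $|\sigma|$ increase, and the sweep becomes at least $\pi/2$. Either it equals $\psi_0$ along the way, or it ends in $[\pi/2,\psi_0)$. In the latter case the photon arrives at a polar angle smaller than $i$, and we tilt it as in Appendix~\ref{appB}.

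Let $\sigma_+$ and $-\sigma_-$ be the extreme values of $\sigma$ in the direct image of the outer edge, and let $\lambda_+$ and $-\lambda_-$ be the corresponding values of $\lambda$. I apply the comparison above three times.

(i) Take an observed direct photon with $\sigma>0$ from any point of the disk, and a trial photon with the same $\kappa$ and $\sin\alpha$. At fixed $\kappa$ and $\alpha$, the quantity $p=re^z\sin\alpha/(1+W\kappa\sin\alpha)$ increases with $r$. At each value of $\alpha'$ in Eq.~(\ref{sweep}), the trial photon is therefore farther out. If $z_1$ and $z_2$ refer to the observed and trial photons, then $z_2\le z_1\le1$ and $z_2\le0.01$. Convexity of $z^2e^z$ gives
\begin{equation}
h(z_2)-h(z_1)\ge(z_1-z_2)\left(1-\frac{6a_*e}{0.99}\right)\ge0
\end{equation}
for $a_*\le0.06$. Since $b$ is non-increasing, the trial photon sweeps no more than the observed one. Hence $\sigma\le\sigma_+$ over the whole disk.

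(ii) Take an observed photon from $r_{\rm out}$ with $\kappa<0$, and reverse $\kappa$ at fixed emission $\sin\alpha$. This increases $h$, so it decreases $\sin\alpha'$ at every larger radius and reduces the sweep. Hence $\sigma_-\le\sigma_+$.

(iii) Take an observed photon from $r_{\rm out}$ with $\kappa>0$, and reverse $\kappa$ at fixed $p$. By Eq.~(\ref{alpha}), $\sin\alpha'$ again decreases at every radius. Hence $\lambda_-\ge\lambda_+$.

Now evaluate all quantities at $r_{\rm out}$, where $v\le0.1$ and $W\le0.122v^4$. From (iii),
\begin{equation}
D\ge\Omega\lambda_+=\frac{(v+W)\sigma_+}{1+W\sigma_+}\ge v\sigma_+\,,\qquad\ell\ge\ln u^t\ge\frac32v^2\,.
\end{equation}
From (ii) and Eq.~(\ref{gwh}), $e^\ell\le u^t(1+vW)/(1-W^2)$. Eq.~(\ref{orbit}) then gives
\begin{equation}
\ell\le\frac32v^2+\frac{v^4}{4(1-v^2)}+4Wv+2W^2\le\frac32v^2+0.302v^4\,.
\end{equation}
Thus $\ell<0.0151$ and $2\ell/3\le v^2(1+0.135\ell)$. It follows that $\sigma_+\le D/v\le\hat s$, which together with (i) proves Eq.~(\ref{calw}).

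{\it Kerr.} Let $s=\sin i$ and $H=\sqrt{1-2\zeta+a^2\zeta^2}$. A photon that reaches the observer has $K\ge(\lambda/s-as)^2$. At its emission point, $P(\zeta)=(1+a^2\zeta^2-a\lambda\zeta^2)^2-K\zeta^2H^2\ge0$, and the quantity in parentheses is positive. For $\lambda>0$, this gives
\begin{equation}\label{lup}
\frac{\lambda\zeta}{s}\le H+\frac{2\zeta}{H+as\zeta}\,.
\end{equation}
The case $\lambda<0$ follows by reversing $a$. At the outer edge $\zeta\le0.01$, so the right side is at most $1+\zeta+4.1\zeta^2$. For a lower bound, apply the lemma with $s'=s$, $C=0$, and $u=2\zeta(1-2\zeta)$, to both signs of $a$. Its hypothesis holds because $m\ge(1-\zeta)/(1+\zeta)$, and it yields $|\lambda|\zeta/s\ge\sqrt{1+u}$. Therefore
\begin{equation}
1+\zeta-2.5\zeta^2\le\frac{\Omega\lambda_\pm}{sV}\le1+\zeta+4.1\zeta^2\,.
\end{equation}
Write $(u^t)^{-2}=1-3X_{\rm o}$ at the outer edge, so that $X_{\rm o}\ge V^2\ge0.998\zeta$ and $X_{\rm o}<0.010021$. Since $g_\pm^{-1}=u^t(1\mp\Omega\lambda_\pm)$, we have $|e^\ell/u^t-1|\le3.3V\zeta^2$. This gives $\ell\le0.0153$ and
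\begin{equation}
\ell\ge\frac32X_{\rm o}\left(1+\frac32X_{\rm o}\right)-3.31V\zeta^2\ge\frac32X_{\rm o}(1+1.27\zeta)\,,\qquad
D^2\le s^2X_{\rm o}(1+2.11\zeta)\,.
\end{equation}
Hence $\ell\ge1.497\zeta$ and $3D^2/(2\ell)\le s^2(1+0.84\zeta)\le s^2(1+0.562\ell)$. By Eq.~(\ref{shat}), $s\ge(1-0.36\ell)\hat s$, which proves Eq.~(\ref{calk}).

\end{document}
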